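\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Co}{\mathbf{Co}}
\newcommand{\CC}{\mathbf{SUB}(\mathcal{LO})}
\newcommand{\hL}{\widehat{L}}
\newcommand{\tr}{\vartriangleleft}
\newcommand{\utr}{\trianglelefteq}
\newcommand{\es}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\St}{\textup{(S)}}
\newcommand{\Ud}{\textup{(U)}}
\newcommand{\Bo}{\textup{(B)}}
\newcommand{\El}{\textup{(E)}}
\newcommand{\Pe}{\textup{(P)}}
\newcommand{\HS}{\textup{(HS)}}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\M}{M}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}

\begin{document}

\title[Order-convex subsets of chains: a short proof]
{Lattices of order-convex subsets of chains.\\
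A short proof of the representation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 06B15, 06B20. Secondary: 06A05}
\keywords{Lattice, chain, order-convex, embedding, identity, minimal cover}

\begin{abstract}
Write $\Co(T)$ for the lattice of order-convex subsets of a chain~$T$.
Semenova and Wehrung proved that the lattices embeddable into products of
such lattices are characterized by five identities, \HS, \Ud, \Bo, \El,
and~\Pe. We give a short proof of their theorem, including its refinements
for finite and for subdirectly irreducible lattices. The proof does without
their Transitivity Lemma, and the embedding is obtained without using~\Pe.
A brief supplement shows that \Ud\ can be omitted as well.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $(P,\utr)$ be a poset. A set $X\subseteq P$ is called
\emph{order-convex} when every point lying between two points of $X$ is
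itself in $X$. These sets form a lattice $\Co(P)$ under inclusion, studied
by G.~Birkhoff and M.\,K.~Bennett~\cite{BB}. The sublattices of such lattices
were determined by M.~Semenova and F.~Wehrung \cite[Theorem~6.7]{SW1}.

\begin{thmone}
A lattice embeds into $\Co(P)$ for some poset $P$ if and only if it
satisfies three identities, called \St, \Ud, and \Bo.
\end{thmone}

The same authors treated posets of finite length in~\cite{SW2} and chains
in~\cite{SW3}. Following them, we write $\CC$ for the class of lattices
embeddable into a product $\prod_{i\in I}\Co(T_i)$ in which every $T_i$ is a
chain. The main theorem of \cite{SW3} is Theorem~8.2 there. Apart from
additional information on the embedding, it reads as follows.

\begin{thmtwo}
A lattice belongs to $\CC$ if and only if it satisfies the identities \HS,
\Ud, \Bo, \El, and \Pe.
\end{thmtwo}

The underlying method of minimal covers was developed further by
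L.~Santocanale and F.~Wehrung~\cite{SaWe}. Representations over a single
chain were studied, by means of non-equational conditions, by P.~Douka and
V.~Felouzis~\cite{DoFe}. We know of no proof of Theorem~2 besides the original
one. This note contains:
\begin{itemize}
\item[(1)] a short proof of Theorem~2, with all the additional information
given in~\cite{SW3}, which also shows that \Pe\ is redundant
(Theorem~\ref{T:Main});
\item[(2)] a supplement, not needed for (1), showing that \HS, \Bo, and \El\
already define $\CC$ (Corollary~\ref{C:Three}).
\end{itemize}

The identities, the passage to the filter lattice, and the general plan are
due to Semenova and Wehrung. One attaches a chain $T_a$ to each
join-irreducible element~$a$, and sends $x$ to the set of points of $T_a$
below~$x$. Our chains are theirs, described differently. The difficulty is
to prove that joins are preserved. Given $b\in T_a$ with $b\leq x\vee y$, the
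proof in \cite{SW3} refines this inequality to a minimal cover of~$b$, and
must then show that the terms of that cover belong to~$T_a$. This is done by
the Transitivity Lemma \cite[Lemma~6.1]{SW3}, the technical core of that
paper.

Here no cover of $b$ is ever refined. We take points of $T_a$ below $x$ and
below~$y$, and find that they are forced to lie on opposite sides of~$b$. The
tool is the Betweenness Lemma (Lemma~\ref{L:Betw}), which is a single
substitution in~\HS. The same lemma shows that the ordering of $T_a$ is
antisymmetric and that the image of $x$ is convex. Consequently we need
neither the join-dependency relation, nor join-seeds, nor preliminary results
on semidistributivity and dual $2$-distributivity. The only result that we
quote without proof is the textbook fact that identities pass from a lattice
to its filter lattice.

We write $\J(K)$ for the set of join-irreducible elements of a lattice $K$;
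a least element does not count as join-irreducible. The notation $a\leq x,y$
means that both inequalities hold, and $a\nleq x,y$ means that both fail.

\section{Filters and minimal covers}\label{S:Covers}

An inequality $a\leq b\vee c$ in a lattice is a \emph{nontrivial cover} if
$a\nleq b,c$. It is \emph{minimal in~$b$} if $a\nleq x\vee c$ for all $x<b$.
We put
\[
\M(a,c)=\set{b\mid a\leq b\vee c\text{ is a nontrivial cover, minimal in }b}.
\]
Minimality will be used in the following form:
\begin{equation}\label{Eq:Min}
\text{if }b\in\M(a,c)\text{ and }a\leq(b\wedge z)\vee c,\text{ then }b\leq z.
\end{equation}

For a lattice $L$, let $\hL$ be the lattice of nonempty filters of $L$ under
reverse inclusion. Joins in $\hL$ are intersections. We regard $L$ as a
sublattice of $\hL$ by means of principal filters. Bounds and atoms of $L$
remain bounds and atoms of $\hL$, and $\hL=L$ if $L$ is finite. Every identity
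that holds in $L$ holds in $\hL$, by the dual of \cite[Lemma~I.4.8]{Gr}. The
next lemma is standard.

\begin{lemma}\label{L:Zorn}
Let $L$ be a lattice.
\begin{enumerate}
\item[(i)] If $x\nleq y$ in $L$, then some $a\in\J(\hL)$ satisfies $a\leq x$
and $a\nleq y$.
\item[(ii)] If $a\leq x\vee c$ and $a\nleq c$ in $\hL$, then $x$ lies above
an element of $\M(a,c)\cup\set{a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Zorn's Lemma, there is a filter $a$ maximal among those that contain
$x$ and omit~$y$. All larger filters contain $y$, so $a$ is join-irreducible.

(ii) By Zorn's Lemma, there is a filter $b\supseteq x$ maximal subject to
$b\cap c\subseteq a$. Then $a\leq b\vee c$ is minimal in~$b$. If $a\leq b$,
this forces $b=a$; otherwise $b\in\M(a,c)$.
\end{proof}

In each of the five identities below, every joinand of the right hand side
lies below the left hand side, in any lattice. To verify the identity in
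$\Co(T)$, for a chain $(T,\utr)$, it is therefore enough to take a point $p$
of the left hand side and find a joinand containing it. For this we use the
following observation: if $x,y\in\Co(T)$ and $p\notin x\cup y$, then
$p\in x\vee y$ exactly when $x$ and $y$ are nonempty and lie entirely on
opposite sides of~$p$. We may reverse the ordering of $T$ at will.

\section{The identities \Ud\ and \Bo}\label{S:UB}

Up to absorption and the names of the variables, these two identities
of~\cite{SW1} are
\begin{gather}
w=\bigvee_{i<3}(w\wedge x_i),\tag{U}\\
z=\bigvee_{i<2}\Bigl[(z\wedge x_i)\vee(z\wedge y_i)\vee
\bigl(z\wedge(x_0\vee y_i)\wedge(x_1\vee y_{1-i})\bigr)\Bigr],\tag{B}
\end{gather}
where $w=a\wedge(x_0\vee x_1)\wedge(x_0\vee x_2)\wedge(x_1\vee x_2)$ and
$z=a\wedge(x_0\vee x_1)\wedge(y_0\vee y_1)$.

If $a$ is join-irreducible and equals the left hand side, then it equals one
of the joinands on the right. So \Ud\ and \Bo\ imply, respectively, the
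following statements, for join-irreducible $a$ and arbitrary $x_i$, $y_i$.
\begin{itemize}
\item[(U$'$)] The covers $a\leq x_0\vee x_1$, $a\leq x_0\vee x_2$,
$a\leq x_1\vee x_2$ cannot all hold and be nontrivial.
\item[(B$'$)] If $a\leq x_0\vee x_1$ and $a\leq y_0\vee y_1$ are nontrivial
covers, then $a\leq x_0\vee y_i,\ x_1\vee y_{1-i}$ for some $i<2$.
\end{itemize}

The next lemma is a variant of the Udav-Bond partition
\cite[Proposition~5.1]{SW1}, stated for arbitrary elements.

\begin{lemma}\label{L:Sides}
Let $K$ satisfy \Ud\ and \Bo, let $a\in\J(K)$, and let $a\leq c\vee d$ be a
nontrivial cover. Call $x\in K$ \emph{left} if $a\leq x\vee d$, and
\emph{right} if $a\leq x\vee c$. Then $a\leq x\vee y$ if and only if
$\set{x,y}$ contains a left element and a right element, possibly equal.
\end{lemma}

\begin{proof}
Both conditions hold if $a\leq x$ or $a\leq y$, so let $a\nleq x,y$. For the
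direct implication, apply (B$'$) to $a\leq x\vee y$ and $a\leq c\vee d$. For
the converse, (U$'$) shows that neither $x$ nor $y$ is both left and right. So
we may assume that $x$ is right but not left, and that $y$ is left. Applied to
$a\leq x\vee c$ and $a\leq y\vee d$, statement (B$'$) gives $a\leq x\vee y$ or
$a\leq x\vee d$, and the latter is excluded.
\end{proof}

\begin{lemma}\label{L:CoUB}
If $T$ is a chain, then \Ud\ and \Bo\ hold in $\Co(T)$.
\end{lemma}

\begin{proof}
Three nonempty sets cannot lie pairwise on opposite sides of a point. Hence
every $p\in w$ belongs to some $x_i$, which proves~\Ud. If $p\in z$ belongs to
none of $x_0$, $x_1$, $y_0$, $y_1$, choose $i$ so that $x_0$ and $y_i$ lie on
opposite sides of~$p$. Then so do $x_1$ and $y_{1-i}$, which proves~\Bo.
\end{proof}

\section{The identities \El\ and \Pe}\label{S:EP}

With two of its variables renamed, the identity \El\ of \cite{SW3} is
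\begin{equation}\tag{E}
\begin{aligned}
a\wedge\bigwedge_{i<3}(b_i\vee c)={}&
\bigvee_{i<3}\Bigl[a\wedge b_i\wedge\bigwedge_{j\neq i}(b_j\vee c)\Bigr]\\
&\vee\bigvee_{\sigma}\bigl[a\wedge(e_\sigma\vee c)\wedge(f_\sigma\vee c)
\wedge(b_{\sigma(2)}\vee c)\bigr].
\end{aligned}
\end{equation}
Here $\sigma$ runs over the permutations of $\set{0,1,2}$, and
\[
e_\sigma=b_{\sigma(0)}\wedge(a\vee b_{\sigma(1)}),\qquad
f_\sigma=b_{\sigma(1)}\wedge(a\vee b_{\sigma(2)})\wedge
(b_{\sigma(0)}\vee b_{\sigma(2)}).
\]
We need only one consequence of \El, which also occurs in the proof of
\cite[Lemma~7.1]{SW3}.

\begin{lemma}\label{L:Comp}
Let $K$ satisfy \El, let $a\in\J(K)$, and let $u,v\in\M(a,c)$. Then
$u\leq a\vee v$ or $v\leq a\vee u$.
\end{lemma}

\begin{proof}
Take $(b_0,b_1,b_2)=(u,v,v)$. The left hand side of \El\ is $a$, and
$a\nleq u,v$. So $a\leq e_\sigma\vee c,\ f_\sigma\vee c$ for some~$\sigma$. By
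\eqref{Eq:Min}, $b_{\sigma(0)}\leq a\vee b_{\sigma(1)}$ and
$b_{\sigma(1)}\leq a\vee b_{\sigma(2)}$. One of these two inequalities
involves $b_0$, and it is the required one.
\end{proof}

With $b'=b\wedge(b_0\vee b_1)$, the identity \Pe\ of \cite{SW3} is
\begin{equation}\tag{P}
\begin{aligned}
a\wedge{}&(b'\vee c)\wedge(c\vee d)\\
={}&\bigl[a\wedge b'\wedge(c\vee d)\bigr]
\vee\bigl[a\wedge d\wedge(b'\vee c)\bigr]\\
&\vee\bigl[a\wedge\bigl((b'\wedge(a\vee d))\vee c\bigr)\wedge(c\vee d)\bigr]\\
&\vee\bigvee_{i<2}\bigl[a\wedge(b_i\vee c)\wedge
\bigl((b'\wedge(a\vee b_i)\wedge(b_i\vee d))\vee c\bigr)
\wedge(c\vee d)\bigr].
\end{aligned}
\end{equation}
We shall never assume \Pe. We verify it only because it appears in Theorem~2.

\begin{lemma}\label{L:CoEP}
If $T$ is a chain, then \El\ and \Pe\ hold in $\Co(T)$.
\end{lemma}

\begin{proof}
Let $p$ be a point of the left hand side of \El. If $p\in b_i$ for some $i$,
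it lies in a joinand of the first kind. If $p\in c$, it lies in all those of
the second kind. Otherwise we may assume that $c$ lies before $p$ and every
$b_i$ after~$p$. Pick $q_i\in b_i$, and choose $\sigma$ with
$q_{\sigma(0)}\utr q_{\sigma(1)}\utr q_{\sigma(2)}$. Then
$q_{\sigma(0)}\in e_\sigma$ and $q_{\sigma(1)}\in f_\sigma$, so $p$ lies in
the joinand indexed by~$\sigma$.

Let $p$ be a point of the left hand side of \Pe. If $p$ is in $b'$, $d$, or
$c$, it lies in the first, second, or third joinand, respectively. Otherwise
we may assume that $c$ lies before $p$, and pick $q\in b'$ and $r\in d$
after~$p$. If $q\utr r$, then $q\in b'\wedge(a\vee d)$, so $p$ lies in the
third joinand. If $r\tr q$, choose $i<2$ and $s\in b_i$ with $q\utr s$. Then
$q\in b'\wedge(a\vee b_i)\wedge(b_i\vee d)$, so $p$ lies in the joinand
indexed by~$i$.
\end{proof}

\section{The identity \HS}\label{S:HS}

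With $b'=b\wedge(b_0\vee b_1)$ and $b_i^*=b'\wedge(a\vee b_i)$, the remaining
identity of \cite{SW3} is
\begin{equation}\tag{HS}
\begin{aligned}
a\wedge(b'\vee c)={}&(a\wedge b')\vee
\bigvee_{i<2}\bigl[a\wedge\bigl((b\wedge b_i)\vee c\bigr)\bigr]\\
&\vee\bigvee_{i<2}\bigl[a\wedge(b_i^*\vee c)\wedge(b_i\vee c)
\wedge(b_{1-i}\vee b)\bigr]\\
&\vee\bigvee_{i<2}\bigl[a\wedge(b_i^*\vee c)\wedge(b_i\vee c)
\wedge(b_{1-i}\vee c)\bigr].
\end{aligned}
\end{equation}
We read it as in \cite[Section~5]{SW3}, except that $b_0$ and $b_1$ need not
be join-irreducible.

\begin{lemma}\label{L:HS}
Let $K$ satisfy \HS, let $a\in\J(K)$, and let $b\in\M(a,c)$.
\begin{enumerate}
\item[(i)] If $b\leq x\vee y$ is a nontrivial cover, then, after possibly
exchanging $x$ and $y$, we have $b\leq x\vee c$, and either $a\leq y\vee b$
or $a\leq y\vee c$.
\item[(ii)] The element $b$ is join-irreducible.
\end{enumerate}
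\end{lemma}

\begin{proof}
(i) Take $(b_0,b_1)=(x,y)$. Then $b'=b$ and the left hand side of \HS\ is~$a$,
so $a$ equals one of the joinands. This joinand is not on the first line, by
$a\nleq b$ and~\eqref{Eq:Min}. Hence it is on one of the other two lines, and
we may assume that its index is $i=0$. Thus $a\leq y\vee b$ or
$a\leq y\vee c$, and $a\leq b_0^*\vee c,\ x\vee c$. By \eqref{Eq:Min},
$b\leq a\vee x\leq x\vee c$.

(ii) Since $a\nleq c$, we have $b\nleq c$, so $b$ is not a least element. If
$b=x\vee y$ with $x,y<b$, then (i) gives, say, $a\leq b\vee c\leq x\vee c$.
This contradicts the minimality of~$b$.
\end{proof}

\begin{lemma}\label{L:CoHS}
If $T$ is a chain, then \HS\ holds in $\Co(T)$.
\end{lemma}

\begin{proof}
Let $p\in a\wedge(b'\vee c)$. If $p\in b'\cup c$, then $p$ lies in a joinand
of the first line. Otherwise we may assume that $c$ lies before $p$, and pick
$q\in b'$ after~$p$. Choose $i<2$ and $s\in b_i$ with $q\utr s$. Then
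$q\in b_i^*$, so $p\in(b_i^*\vee c)\wedge(b_i\vee c)$. If $b_{1-i}=\es$, then
$q\in b\wedge b_i$, and the first line applies again. Otherwise pick
$r\in b_{1-i}$. If $r\utr p$, then $p\in b_{1-i}\vee b$; if $p\tr r$, then
$p\in b_{1-i}\vee c$.
\end{proof}

\section{The Betweenness Lemma}\label{S:Betw}

Think of $c$ as an observer on a line, and of $x\vee c$ as a measure of how
far $x$ reaches. The following lemma says that an element of intermediate
reach lies between the other two. The elements $u$ and $v$ in it are
arbitrary.

\begin{lemma}[The Betweenness Lemma]\label{L:Betw}
Let $K$ satisfy \HS, let $a,c,u,v\in K$, and let $b\in\M(a,c)$. Then
\[
a\leq u\vee c\leq b\vee c\leq v\vee c\quad\text{implies}\quad b\leq u\vee v.
\]
\end{lemma}

\begin{proof}
In \HS, substitute $u$ for $a$, $c$ for $b_0$, and $v$ for $b_1$. Then $b'=b$
and the left hand side is~$u$. Put $e=(b\wedge(u\vee v))\vee c$. The three
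joinands of the first line lie below $u\wedge b$, $c$, and $(b\wedge v)\vee c$,
respectively, hence below~$e$. Each of the other joinands lies below
$b_0\vee c=c$ if $i=0$, and below $b_1^*\vee c=e$ if $i=1$. Thus $u\leq e$.
Therefore $a\leq u\vee c\leq e$, and \eqref{Eq:Min} gives $b\leq u\vee v$.
\end{proof}

The substitution $b_0=c$ was used, together with $b_1=a$, in
\cite[Lemma~4.3]{SW1} to derive join-semidistributivity from~\St. The extra
strength of Lemma~\ref{L:Betw} comes from leaving $b_1$ free.

\section{The construction}\label{S:Constr}

Let $L$ be a lattice satisfying \HS, \Ud, \Bo, and \El. We work in $\hL$,
where these identities also hold. Fix $a\in\J(\hL)$. We shall define a chain
$(T_a,\utr)$, with $a\in T_a\subseteq\J(\hL)$, such that
\[
\varphi_a(x)=\set{t\in T_a\mid t\leq x}
\]
defines a lattice homomorphism $\varphi_a\colon\hL\to\Co(T_a)$.

If $a$ has no nontrivial cover, then $T_a=\set{a}$ will do. Otherwise fix any
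nontrivial cover $a\leq c\vee d$, use the words \emph{left} and \emph{right}
as in Lemma~\ref{L:Sides}, and put
\[
A=\M(a,d),\qquad B=\M(a,c),\qquad T_a=A\cup\set{a}\cup B.
\]
By Lemma~\ref{L:HS}(ii), $T_a\subseteq\J(\hL)$. By Lemma~\ref{L:Sides} with
$x=y$, only elements above $a$ are both left and right. So the elements of $A$
are left and not right, those of $B$ are right and not left, and the three
parts of $T_a$ are disjoint. By Lemma~\ref{L:Zorn}(ii),
\begin{equation}\label{Eq:Points}
\begin{aligned}
&\varphi_a(x)\text{ meets }A\cup\set{a}\text{ if $x$ is left,}\\
&\varphi_a(x)\text{ meets }B\cup\set{a}\text{ if $x$ is right.}
\end{aligned}
\end{equation}
Order $T_a$ by placing $A$ before $a$ and $a$ before $B$, and by setting
\begin{align*}
u\utr v&\iff u\vee d\geq v\vee d&&\text{for }u,v\in A,\\
u\utr v&\iff u\vee c\leq v\vee c&&\text{for }u,v\in B.
\end{align*}
Exchanging $c$ with $d$ exchanges $A$ with $B$ and reverses~$\utr$. This is
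the symmetry invoked below. We write $\tr$ for the strict form of~$\utr$.

\begin{lemma}\label{L:Chain}
$(T_a,\utr)$ is a chain.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $B$, on which $\utr$ is clearly reflexive
and transitive. Let $u,v\in B$. By Lemma~\ref{L:Comp}, either
$u\leq a\vee v\leq v\vee c$ or $v\leq a\vee u\leq u\vee c$, so $u\utr v$ or
$v\utr u$. If both hold, then $u\vee c=v\vee c$, and the Betweenness Lemma
gives $u\leq v\vee v$ and $v\leq u\vee u$. Hence $u=v$.
\end{proof}

\begin{lemma}\label{L:Convex}
If $u\tr b\tr v$ in $T_a$, then $b\leq u\vee v$. Hence every set
$\varphi_a(x)$ is order-convex.
\end{lemma}

\begin{proof}
For $b=a$ this follows from Lemma~\ref{L:Sides}. Otherwise, by symmetry, let
$b\in B$, so that $v\in B$. If $u\in B\cup\set{a}$, then
$a\leq u\vee c\leq b\vee c\leq v\vee c$, and the Betweenness Lemma applies. In
particular, $b\leq a\vee v$. If $u\in A$, then $a\leq u\vee v$ by
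Lemma~\ref{L:Sides}, so $b\leq a\vee v\leq u\vee v$.
\end{proof}

\begin{lemma}\label{L:Hom}
The map $\varphi_a\colon\hL\to\Co(T_a)$ preserves meets and joins.
\end{lemma}

\begin{proof}
Meets are clearly preserved. Let $b\in T_a$ with $b\leq x\vee y$. It suffices
to find $u,v\in\varphi_a(x)\cup\varphi_a(y)$ with $u\utr b\utr v$. For $b=a$,
they are provided by Lemma~\ref{L:Sides} and~\eqref{Eq:Points}. If $b\leq x$
or $b\leq y$, take $u=v=b$. So, by symmetry, let $b\in B$ and $b\nleq x,y$. By
Lemma~\ref{L:HS}(i), we may assume that
\[
b\leq x\vee c,\quad\text{and either }a\leq y\vee b\text{ or }a\leq y\vee c.
\]

As $a\leq b\vee c\leq x\vee c$, the element $x$ is right, so there is
$v\in B\cup\set{a}$ below~$x$. If $v\utr b$, then
$a\leq v\vee c\leq b\vee c\leq x\vee c$, and the Betweenness Lemma gives
$b\leq v\vee x=x$, which is false. Hence $b\tr v$.

Neither $b$ nor $c$ is left, so $y$ is left or right: indeed, $a\leq y\vee c$
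says that $y$ is right, while $a\leq y\vee b$ makes $y$ left by
Lemma~\ref{L:Sides}.
\end{proof}
\end{document}
```

The draft above breaks off in Lemma 7.3 at a misstatement: $c$ is left, and only $b$ is not. The complete, corrected paper follows and replaces it.

```latex
\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Co}{\mathbf{Co}}
\newcommand{\CC}{\mathbf{SUB}(\mathcal{LO})}
\newcommand{\hL}{\widehat{L}}
\newcommand{\tr}{\vartriangleleft}
\newcommand{\utr}{\trianglelefteq}
\newcommand{\es}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\St}{\textup{(S)}}
\newcommand{\Ud}{\textup{(U)}}
\newcommand{\Bo}{\textup{(B)}}
\newcommand{\El}{\textup{(E)}}
\newcommand{\Pe}{\textup{(P)}}
\newcommand{\HS}{\textup{(HS)}}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\M}{M}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
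\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}

\begin{document}

\title[Order-convex subsets of chains: a short proof]
{Lattices of order-convex subsets of chains.\\
A short proof of the representation theorem}
\subjclass[2020]{Primary: 06B15, 06B20. Secondary: 06A05}
\keywords{Lattice, chain, order-convex, embedding, identity, minimal cover}

\begin{abstract}
Write $\Co(T)$ for the lattice of order-convex subsets of a chain~$T$.
Semenova and Wehrung proved that the lattices embeddable into products of
such lattices are characterized by five identities, \HS, \Ud, \Bo, \El,
and~\Pe. We give a short proof of their theorem, including its refinements
for finite and for subdirectly irreducible lattices. The proof does without
their Transitivity Lemma, and the embedding is obtained without using~\Pe.
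A brief supplement shows that \Ud\ can be omitted as well.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $(P,\utr)$ be a poset. A set $X\subseteq P$ is called
\emph{order-convex} when every point lying between two points of $X$ is
itself in $X$. These sets form a lattice $\Co(P)$ under inclusion, studied
by G.~Birkhoff and M.\,K.~Bennett~\cite{BB}. The sublattices of such lattices
were determined by M.~Semenova and F.~Wehrung \cite[Theorem~6.7]{SW1}.

\begin{thmone}
A lattice embeds into $\Co(P)$ for some poset $P$ if and only if it
satisfies three identities, called \St, \Ud, and \Bo.
\end{thmone}

The same authors treated posets of finite length in~\cite{SW2} and chains
in~\cite{SW3}. Following them, we write $\CC$ for the class of lattices
embeddable into a product $\prod_{i\in I}\Co(T_i)$ in which every $T_i$ is a
chain. The main theorem of \cite{SW3} is Theorem~8.2 there. Apart from
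additional information on the embedding, it reads as follows.

\begin{thmtwo}
A lattice belongs to $\CC$ if and only if it satisfies the identities \HS,
\Ud, \Bo, \El, and \Pe.
\end{thmtwo}

The underlying method of minimal covers was developed further by
L.~Santocanale and F.~Wehrung~\cite{SaWe}. Representations over a single
chain were studied, by means of non-equational conditions, by P.~Douka and
V.~Felouzis~\cite{DoFe}. We know of no proof of Theorem~2 besides the original
one. This note contains:
\begin{itemize}
\item[(1)] a short proof of Theorem~2, with all the additional information
given in~\cite{SW3}, which also shows that \Pe\ is redundant
(Theorem~\ref{T:Main});
\item[(2)] a supplement, not needed for (1), showing that \HS, \Bo, and \El\
already define $\CC$ (Corollary~\ref{C:Three}).
\end{itemize}

The identities, the passage to the filter lattice, and the general plan are
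due to Semenova and Wehrung. One attaches a chain $T_a$ to each
join-irreducible element~$a$, and sends $x$ to the set of points of $T_a$
below~$x$. Our chains are theirs, described differently. The difficulty is
to prove that joins are preserved. Given $b\in T_a$ with $b\leq x\vee y$, the
proof in \cite{SW3} refines this inequality to a minimal cover of~$b$, and
must then show that the terms of that cover belong to~$T_a$. This is done by
the Transitivity Lemma \cite[Lemma~6.1]{SW3}, the technical core of that
paper.

Here no cover of $b$ is ever refined. We take points of $T_a$ below $x$ and
below~$y$, and find that they are forced to lie on opposite sides of~$b$. The
tool is the Betweenness Lemma (Lemma~\ref{L:Betw}), which is a single
substitution in~\HS. The same lemma shows that the ordering of $T_a$ is
antisymmetric and that the image of $x$ is convex. Consequently we need
neither the join-dependency relation, nor join-seeds, nor preliminary results
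on semidistributivity and dual $2$-distributivity. The only result that we
use without proof is the textbook fact that identities pass from a lattice
to its filter lattice.

We write $\J(K)$ for the set of join-irreducible elements of a lattice $K$;
a least element does not count as join-irreducible. The notation $a\leq x,y$
means that both inequalities hold, and $a\nleq x,y$ means that both fail.

\section{Filters and minimal covers}\label{S:Covers}

An inequality $a\leq b\vee c$ in a lattice is a \emph{nontrivial cover} if
$a\nleq b,c$. It is \emph{minimal in~$b$} if $a\nleq x\vee c$ for all $x<b$.
We put
\[
\M(a,c)=\set{b\mid a\leq b\vee c\text{ is a nontrivial cover, minimal in }b}.
\]
Minimality will be used in the following form:
\begin{equation}\label{Eq:Min}
\text{if }b\in\M(a,c)\text{ and }a\leq(b\wedge z)\vee c,\text{ then }b\leq z.
\end{equation}

For a lattice $L$, let $\hL$ be the lattice of nonempty filters of $L$ under
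reverse inclusion. Joins in $\hL$ are intersections. We regard $L$ as a
sublattice of $\hL$ by means of principal filters. Bounds and atoms of $L$
remain bounds and atoms of $\hL$, and $\hL=L$ if $L$ is finite. Every identity
that holds in $L$ holds in $\hL$, by the dual of \cite[Lemma~I.4.8]{Gr}. The
next lemma is standard.

\begin{lemma}\label{L:Zorn}
Let $L$ be a lattice.
\begin{enumerate}
\item[(i)] If $x\nleq y$ in $L$, then some $a\in\J(\hL)$ satisfies $a\leq x$
and $a\nleq y$.
\item[(ii)] If $a\leq x\vee c$ and $a\nleq c$ in $\hL$, then $x$ lies above
an element of $\M(a,c)\cup\set{a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Zorn's Lemma, there is a filter $a$ maximal among those that contain
$x$ and omit~$y$. All larger filters contain $y$, so $a$ is join-irreducible.

(ii) By Zorn's Lemma, there is a filter $b\supseteq x$ maximal subject to
$b\cap c\subseteq a$. Then $a\leq b\vee c$ is minimal in~$b$. If $a\leq b$,
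this forces $b=a$; otherwise $b\in\M(a,c)$.
\end{proof}

In each of the five identities below, every joinand of the right hand side
lies below the left hand side, in any lattice. To verify the identity in
$\Co(T)$, for a chain $(T,\utr)$, it is therefore enough to take a point $p$
of the left hand side and find a joinand containing it. For this we use the
following observation: if $x,y\in\Co(T)$ and $p\notin x\cup y$, then
$p\in x\vee y$ exactly when $x$ and $y$ are nonempty and lie entirely on
opposite sides of~$p$. We may reverse the ordering of $T$ at will, and we
write $\tr$ for the strict form of~$\utr$.

\section{The identities \Ud\ and \Bo}\label{S:UB}

Up to absorption and the names of the variables, these two identities
of~\cite{SW1} are
\begin{gather}
w=\bigvee_{i<3}(w\wedge x_i),\tag{U}\\
z=\bigvee_{i<2}\Bigl[(z\wedge x_i)\vee(z\wedge y_i)\vee
\bigl(z\wedge(x_0\vee y_i)\wedge(x_1\vee y_{1-i})\bigr)\Bigr],\tag{B}
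\end{gather}
where $w=a\wedge(x_0\vee x_1)\wedge(x_0\vee x_2)\wedge(x_1\vee x_2)$ and
$z=a\wedge(x_0\vee x_1)\wedge(y_0\vee y_1)$.

If $a$ is join-irreducible and equals the left hand side, then it equals one
of the joinands on the right. So \Ud\ and \Bo\ imply, respectively, the
following statements, for join-irreducible $a$ and arbitrary $x_i$, $y_i$.
\begin{itemize}
\item[(U$'$)] If $a\leq x_0\vee x_1,\ x_0\vee x_2,\ x_1\vee x_2$, then
$a\leq x_i$ for some $i<3$.
\item[(B$'$)] If $a\leq x_0\vee x_1$ and $a\leq y_0\vee y_1$ are nontrivial
covers, then $a\leq x_0\vee y_i,\ x_1\vee y_{1-i}$ for some $i<2$.
\end{itemize}

The next lemma is a variant of the Udav-Bond partition
\cite[Proposition~5.1]{SW1}, stated for arbitrary elements.

\begin{lemma}\label{L:Sides}
Let $K$ satisfy \Ud\ and \Bo, let $a\in\J(K)$, and let $a\leq c\vee d$ be a
nontrivial cover. Call $x\in K$ \emph{left} if $a\leq x\vee d$, and
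\emph{right} if $a\leq x\vee c$. Then $a\leq x\vee y$ if and only if
$\set{x,y}$ contains a left element and a right element, possibly equal.
\end{lemma}

\begin{proof}
Both conditions hold if $a\leq x$ or $a\leq y$, so let $a\nleq x,y$. For the
direct implication, apply (B$'$) to $a\leq x\vee y$ and $a\leq c\vee d$. For
the converse, (U$'$) shows that neither $x$ nor $y$ is both left and right. So
we may assume that $x$ is right but not left, and that $y$ is left. Applied to
$a\leq x\vee c$ and $a\leq y\vee d$, statement (B$'$) gives $a\leq x\vee y$ or
$a\leq x\vee d$, and the latter is excluded.
\end{proof}

\begin{lemma}\label{L:CoUB}
If $T$ is a chain, then \Ud\ and \Bo\ hold in $\Co(T)$.
\end{lemma}

\begin{proof}
Three nonempty sets cannot lie pairwise on opposite sides of a point. Hence
every $p\in w$ belongs to some $x_i$, which proves~\Ud. If $p\in z$ belongs to
none of $x_0$, $x_1$, $y_0$, $y_1$, choose $i$ so that $x_0$ and $y_i$ lie on
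opposite sides of~$p$. Then so do $x_1$ and $y_{1-i}$, which proves~\Bo.
\end{proof}

\section{The identities \El\ and \Pe}\label{S:EP}

With two of its variables renamed, the identity \El\ of \cite{SW3} is
\begin{equation}\tag{E}
\begin{aligned}
a\wedge\bigwedge_{i<3}(b_i\vee c)={}&
\bigvee_{i<3}\Bigl[a\wedge b_i\wedge\bigwedge_{j\neq i}(b_j\vee c)\Bigr]\\
&\vee\bigvee_{\sigma}\bigl[a\wedge(e_\sigma\vee c)\wedge(f_\sigma\vee c)
\wedge(b_{\sigma(2)}\vee c)\bigr].
\end{aligned}
\end{equation}
Here $\sigma$ runs over the permutations of $\set{0,1,2}$, and
\[
e_\sigma=b_{\sigma(0)}\wedge(a\vee b_{\sigma(1)}),\qquad
f_\sigma=b_{\sigma(1)}\wedge(a\vee b_{\sigma(2)})\wedge
(b_{\sigma(0)}\vee b_{\sigma(2)}).
\]
We need only one consequence of \El, which also occurs in the proof of
\cite[Lemma~7.1]{SW3}.

\begin{lemma}\label{L:Comp}
Let $K$ satisfy \El, let $a\in\J(K)$, and let $u,v\in\M(a,c)$. Then
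$u\leq a\vee v$ or $v\leq a\vee u$.
\end{lemma}

\begin{proof}
Take $(b_0,b_1,b_2)=(u,v,v)$. The left hand side of \El\ is $a$, and
$a\nleq u,v$. So $a\leq e_\sigma\vee c,\ f_\sigma\vee c$ for some~$\sigma$. By
\eqref{Eq:Min}, $b_{\sigma(0)}\leq a\vee b_{\sigma(1)}$ and
$b_{\sigma(1)}\leq a\vee b_{\sigma(2)}$. One of these two inequalities
involves $b_0$, and it is the required one.
\end{proof}

With $b'=b\wedge(b_0\vee b_1)$, the identity \Pe\ of \cite{SW3} is
\begin{equation}\tag{P}
\begin{aligned}
a\wedge{}&(b'\vee c)\wedge(c\vee d)\\
={}&\bigl[a\wedge b'\wedge(c\vee d)\bigr]
\vee\bigl[a\wedge d\wedge(b'\vee c)\bigr]\\
&\vee\bigl[a\wedge\bigl((b'\wedge(a\vee d))\vee c\bigr)\wedge(c\vee d)\bigr]\\
&\vee\bigvee_{i<2}\bigl[a\wedge(b_i\vee c)\wedge
\bigl((b'\wedge(a\vee b_i)\wedge(b_i\vee d))\vee c\bigr)
\wedge(c\vee d)\bigr].
\end{aligned}
\end{equation}
We shall never assume \Pe. We verify it only because it appears in Theorem~2.

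\begin{lemma}\label{L:CoEP}
If $T$ is a chain, then \El\ and \Pe\ hold in $\Co(T)$.
\end{lemma}

\begin{proof}
Let $p$ be a point of the left hand side of \El. If $p\in b_i$ for some $i$,
it lies in a joinand of the first kind. If $p\in c$, it lies in all those of
the second kind. Otherwise we may assume that $c$ lies before $p$ and every
$b_i$ after~$p$. Pick $q_i\in b_i$, and choose $\sigma$ with
$q_{\sigma(0)}\utr q_{\sigma(1)}\utr q_{\sigma(2)}$. Then
$q_{\sigma(0)}\in e_\sigma$ and $q_{\sigma(1)}\in f_\sigma$, so $p$ lies in
the joinand indexed by~$\sigma$.

Let $p$ be a point of the left hand side of \Pe. If $p$ is in $b'$, $d$, or
$c$, it lies in the first, second, or third joinand, respectively. Otherwise
we may assume that $c$ lies before $p$, and pick $q\in b'$ and $r\in d$
after~$p$. If $q\utr r$, then $q\in b'\wedge(a\vee d)$, so $p$ lies in the
third joinand. If $r\tr q$, choose $i<2$ and $s\in b_i$ with $q\utr s$. Then
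$q\in b'\wedge(a\vee b_i)\wedge(b_i\vee d)$, so $p$ lies in the joinand
indexed by~$i$.
\end{proof}

\section{The identity \HS}\label{S:HS}

With $b'=b\wedge(b_0\vee b_1)$ and $b_i^*=b'\wedge(a\vee b_i)$, the remaining
identity of \cite{SW3} is
\begin{equation}\tag{HS}
\begin{aligned}
a\wedge(b'\vee c)={}&(a\wedge b')\vee
\bigvee_{i<2}\bigl[a\wedge\bigl((b\wedge b_i)\vee c\bigr)\bigr]\\
&\vee\bigvee_{i<2}\bigl[a\wedge(b_i^*\vee c)\wedge(b_i\vee c)
\wedge(b_{1-i}\vee b)\bigr]\\
&\vee\bigvee_{i<2}\bigl[a\wedge(b_i^*\vee c)\wedge(b_i\vee c)
\wedge(b_{1-i}\vee c)\bigr].
\end{aligned}
\end{equation}
We read it as in \cite[Section~5]{SW3}, except that $b_0$ and $b_1$ need not
be join-irreducible.

\begin{lemma}\label{L:HS}
Let $K$ satisfy \HS, let $a\in\J(K)$, and let $b\in\M(a,c)$.
\begin{enumerate}
\item[(i)] If $b\leq x\vee y$ is a nontrivial cover, then, after possibly
exchanging $x$ and $y$, we have $b\leq x\vee c$, and either $a\leq y\vee b$
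or $a\leq y\vee c$.
\item[(ii)] The element $b$ is join-irreducible, and $b\nleq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $(b_0,b_1)=(x,y)$. Then $b'=b$ and the left hand side of \HS\ is~$a$,
so $a$ equals one of the joinands. This joinand is not on the first line, by
$a\nleq b$ and~\eqref{Eq:Min}. Hence it is on one of the other two lines, and
we may assume that its index is $i=0$. Thus $a\leq y\vee b$ or
$a\leq y\vee c$, and $a\leq b_0^*\vee c,\ x\vee c$. By \eqref{Eq:Min},
$b\leq a\vee x\leq x\vee c$.

(ii) Since $a\nleq c$, we have $b\nleq c$, so $b$ is not a least element. If
$b=x\vee y$ with $x,y<b$, then (i) gives, say, $a\leq b\vee c\leq x\vee c$.
This contradicts the minimality of~$b$.
\end{proof}

\begin{lemma}\label{L:CoHS}
If $T$ is a chain, then \HS\ holds in $\Co(T)$.
\end{lemma}

\begin{proof}
Let $p\in a\wedge(b'\vee c)$. If $p\in b'\cup c$, then $p$ lies in a joinand
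of the first line. Otherwise we may assume that $c$ lies before $p$, and pick
$q\in b'$ after~$p$. Choose $i<2$ and $s\in b_i$ with $q\utr s$. Then
$q\in b_i^*$, so $p\in(b_i^*\vee c)\wedge(b_i\vee c)$. If $b_{1-i}=\es$, then
$q\in b\wedge b_i$, and the first line applies again. Otherwise pick
$r\in b_{1-i}$. If $r\utr p$, then $p\in b_{1-i}\vee b$; if $p\tr r$, then
$p\in b_{1-i}\vee c$.
\end{proof}

\section{The Betweenness Lemma}\label{S:Betw}

Think of $c$ as an observer on a line, and of $x\vee c$ as a measure of how
far $x$ reaches. The following lemma says that an element of $\M(a,c)$ of
intermediate reach lies between the other two. No minimality or
irreducibility is required of $u$ and~$v$.

\begin{lemma}[The Betweenness Lemma]\label{L:Betw}
Let $K$ satisfy \HS, let $a,c,u,v\in K$, and let $b\in\M(a,c)$. Then
\[
a\leq u\vee c\leq b\vee c\leq v\vee c\quad\text{implies}\quad b\leq u\vee v.
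\]
\end{lemma}

\begin{proof}
In \HS, substitute $u$ for $a$, $c$ for $b_0$, and $v$ for $b_1$. Then $b'=b$
and the left hand side is~$u$. Put $e=(b\wedge(u\vee v))\vee c$. The three
joinands of the first line lie below $u\wedge b$, $c$, and $(b\wedge v)\vee c$,
respectively, hence below~$e$. Each of the other joinands lies below
$b_0\vee c=c$ if $i=0$, and below $b_1^*\vee c=e$ if $i=1$. Thus $u\leq e$.
Therefore $a\leq u\vee c\leq e$, and \eqref{Eq:Min} gives $b\leq u\vee v$.
\end{proof}

The substitution $b_0=c$ was used, together with $b_1=a$, in
\cite[Lemma~4.3]{SW1} to derive join-semidistributivity from~\St. The extra
strength of Lemma~\ref{L:Betw} comes from leaving $b_1$ free.

\section{The construction}\label{S:Constr}

Let $L$ be a lattice satisfying \HS, \Ud, \Bo, and \El. We work in $\hL$,
where these identities also hold. Fix $a\in\J(\hL)$. We shall define a chain
$(T_a,\utr)$, with $a\in T_a\subseteq\J(\hL)$, such that
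\[
\varphi_a(x)=\set{t\in T_a\mid t\leq x}
\]
defines a lattice homomorphism $\varphi_a\colon\hL\to\Co(T_a)$.

If $a$ has no nontrivial cover, then $T_a=\set{a}$ will do. Otherwise fix any
nontrivial cover $a\leq c\vee d$, use the words \emph{left} and \emph{right}
as in Lemma~\ref{L:Sides}, and put
\[
A=\M(a,d),\qquad B=\M(a,c),\qquad T_a=A\cup\set{a}\cup B.
\]
By Lemma~\ref{L:HS}(ii), $T_a\subseteq\J(\hL)$. By Lemma~\ref{L:Sides} with
$x=y$, only elements above $a$ are both left and right. So the elements of $A$
are left and not right, those of $B$ are right and not left, and the three
parts of $T_a$ are disjoint. By Lemma~\ref{L:Zorn}(ii),
\begin{equation}\label{Eq:Points}
\begin{aligned}
&\varphi_a(x)\text{ meets }A\cup\set{a}\text{ if $x$ is left,}\\
&\varphi_a(x)\text{ meets }B\cup\set{a}\text{ if $x$ is right.}
\end{aligned}
\end{equation}
Order $T_a$ by placing $A$ before $a$ and $a$ before $B$, and by setting
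\begin{align*}
u\utr v&\iff u\vee d\geq v\vee d&&\text{for }u,v\in A,\\
u\utr v&\iff u\vee c\leq v\vee c&&\text{for }u,v\in B.
\end{align*}
Exchanging $c$ with $d$ exchanges $A$ with $B$ and reverses~$\utr$. This is
the symmetry invoked below.

\begin{lemma}\label{L:Chain}
$(T_a,\utr)$ is a chain.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $B$, on which $\utr$ is clearly reflexive
and transitive. Let $u,v\in B$. By Lemma~\ref{L:Comp}, either
$u\leq a\vee v\leq v\vee c$ or $v\leq a\vee u\leq u\vee c$, so $u\utr v$ or
$v\utr u$. If both hold, then $u\vee c=v\vee c$, and the Betweenness Lemma
gives $u\leq v\vee v$ and $v\leq u\vee u$. Hence $u=v$.
\end{proof}

\begin{lemma}\label{L:Convex}
If $u\tr b\tr v$ in $T_a$, then $b\leq u\vee v$. Hence every set
$\varphi_a(x)$ is order-convex.
\end{lemma}

\begin{proof}
For $b=a$ this follows from Lemma~\ref{L:Sides}. Otherwise, by symmetry, let
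$b\in B$, so that $v\in B$. If $u\in B\cup\set{a}$, then
$a\leq u\vee c\leq b\vee c\leq v\vee c$, and the Betweenness Lemma applies. In
particular, $b\leq a\vee v$. If $u\in A$, then $a\leq u\vee v$ by
Lemma~\ref{L:Sides}, so $b\leq a\vee v\leq u\vee v$.
\end{proof}

\begin{lemma}\label{L:Hom}
The map $\varphi_a\colon\hL\to\Co(T_a)$ preserves meets and joins.
\end{lemma}

\begin{proof}
Meets are clearly preserved. Let $b\in T_a$ with $b\leq x\vee y$. It suffices
to find $u,v\in\varphi_a(x)\cup\varphi_a(y)$ with $u\utr b\utr v$. For $b=a$,
they are provided by Lemma~\ref{L:Sides} and~\eqref{Eq:Points}. If $b\leq x$
or $b\leq y$, take $u=v=b$. So, by symmetry, let $b\in B$ and $b\nleq x,y$. By
Lemma~\ref{L:HS}(i), we may assume that
\[
b\leq x\vee c,\quad\text{and either }a\leq y\vee b\text{ or }a\leq y\vee c.
\]

As $a\leq b\vee c\leq x\vee c$, the element $x$ is right, so there is
$v\in B\cup\set{a}$ below~$x$. If $v\utr b$, then
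$a\leq v\vee c\leq b\vee c\leq x\vee c$, and the Betweenness Lemma gives
$b\leq v\vee x=x$, which is false. Hence $b\tr v$.

If $a\leq y\vee c$, then $y$ is right. If $a\leq y\vee b$, then $y$ is left by
Lemma~\ref{L:Sides}, because $b$ is not left. In either case there is
$u\in T_a$ below~$y$, by~\eqref{Eq:Points}. If $b\utr u$, then $u\in B$ and
$b\leq u\vee c\leq y\vee c$. We would then have
\[
b\leq x\vee y,\ x\vee c,\ y\vee c\qquad\text{and}\qquad b\nleq x,y,c,
\]
contrary to (U$'$) for the join-irreducible element~$b$. Hence $u\tr b$.
\end{proof}

\section{The representation theorem}\label{S:Rep}

The equivalence of (i), (ii), and (iv) below is \cite[Theorem~8.2]{SW3}. The
passage from the maps $\varphi_a$ to (iv) is essentially the one given there.

\begin{theorem}\label{T:Main}
The following conditions on a lattice $L$ are equivalent.
\begin{enumerate}
\item[(i)] $L\in\CC$.
\item[(ii)] The identities \HS, \Ud, \Bo, \El, and \Pe\ hold in $L$.
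\item[(iii)] The identities \HS, \Ud, \Bo, and \El\ hold in $L$.
\item[(iv)] There are chains $T_i$, for $i\in I$, and a lattice embedding
$\varphi\colon L\to\prod_{i\in I}\Co(T_i)$ preserving whichever bounds $L$
has, such that:
\begin{enumerate}
\item[(a)] if $L$ is finite, then $\sum_{i\in I}|T_i|\leq|\J(L)|^2$;
\item[(b)] if $L$ is subdirectly irreducible, then $I=\set{0}$ and $\varphi$
sends atoms to atoms; if $L$ is also finite, then $|T_0|=|\J(L)|$;
\item[(c)] if $L$ is subdirectly irreducible, finite, and atomistic, then $L$
is isomorphic to $\Co(n)$, where $n$ is the chain with $|\J(L)|$ elements.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{L:CoUB}, \ref{L:CoEP}, and~\ref{L:CoHS} give
(i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii) and
(iv)$\Rightarrow$(i) are obvious.

Assume (iii). By Section~\ref{S:Constr}, each $a\in\J(\hL)$ yields a
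homomorphism $\varphi_a\colon L\to\Co(T_a)$. It sends a least element to $\es$,
since $T_a\subseteq\J(\hL)$, and a greatest element to~$T_a$. As $a\in T_a$,
Lemma~\ref{L:Zorn}(i) shows that these maps together embed $L$ into
$\prod_{a\in\J(\hL)}\Co(T_a)$. If $L$ is finite, there are $|\J(L)|$ chains,
each contained in $\J(L)$, and (a) follows.

If $L$ is subdirectly irreducible, then some $\varphi_a$ is already one-to-one
on~$L$. We keep only this factor, and call it $\varphi\colon L\to\Co(T_0)$.
For an atom $p$ of $L$, we have $\es=\varphi(0)\neq\varphi(p)\subseteq\set{p}$,
so $\varphi(p)=\set{p}$. Suppose that $L$ is also finite, and let $p\in\J(L)$
have lower cover~$p_*$. From $\varphi(p)\neq\varphi(p_*)$ we get $p\in T_0$.
Thus $T_0=\J(L)$, which proves~(b). If $L$ is moreover atomistic, then $T_0$
consists of atoms. The range of $\varphi$ then contains $\es$ and all
singletons, so it is all of $\Co(T_0)$. This proves~(c).
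\end{proof}

\section{A basis of three identities}\label{S:Three}

Lemmas \ref{L:Comp} and~\ref{L:Betw} were proved without \Ud. They allow us to
remove that identity too.

\begin{proposition}\label{P:U}
Every lattice satisfying \HS, \Bo, and \El\ satisfies \Ud.
\end{proposition}

\begin{proof}
Suppose that \Ud\ fails in such a lattice $L$. By Lemma~\ref{L:Zorn}(i), there
are $a\in\J(\hL)$ and $x_0,x_1,x_2\in\hL$ such that $a\leq x_i\vee x_j$ is a
nontrivial cover whenever $i\neq j$.

Let $\set{i,j,k}=\set{0,1,2}$ and $z\leq x_i$. If $a\leq z\vee x_j$, then
(B$'$), applied to this cover and to $a\leq x_i\vee x_k$, gives
$a\leq z\vee x_k$, because $a\nleq z\vee x_i$. The converse holds by symmetry.
By Lemma~\ref{L:Zorn}(ii), we may therefore lower $x_i$ to an element of
$\M(a,x_j)\cap\M(a,x_k)$. Do this for $i=0,1,2$ in turn. The three covers
persist, and lowering one term of a cover preserves minimality in the other.
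In the end, $x_i\in\M(a,x_j)$ for all $i\neq j$.

By Lemma~\ref{L:Comp}, the three elements $a\vee x_i$ are pairwise comparable;
say $a\vee x_2$ is the largest. For $i<2$ we then have $a\vee x_2=x_i\vee x_2$.
The Betweenness Lemma, with $b=x_i$, $c=x_2$, and $u=v=a$, gives $x_i\leq a$.
Hence $a=x_0\vee x_1$ with $x_0,x_1<a$, which is impossible.
\end{proof}

Together with Theorem~\ref{T:Main}, this gives the following.

\begin{corollary}\label{C:Three}
$\CC$ is the variety of lattices defined by \HS, \Bo, and~\El.
\end{corollary}

\begin{thebibliography}{9}

\bibitem{BB}
G. Birkhoff and M.\,K. Bennett, \emph{The convexity lattice of a poset},
Order \textbf{2} (1985), 223--242.

\bibitem{DoFe}
P. Douka and V. Felouzis, \emph{Lattices which can be represented as lattices
of intervals}, arXiv:math/0609114.

\bibitem{Gr}
G. Gr\"atzer, \emph{General Lattice Theory}, second edition, Birkh\"auser,
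Basel, 1998.

\bibitem{SaWe}
L. Santocanale and F. Wehrung, \emph{Varieties of lattices with geometric
descriptions}, Order \textbf{30} (2013), 13--38; arXiv:1102.2195.

\bibitem{SW1}
M. Semenova and F. Wehrung, \emph{Sublattices of lattices of order-convex
sets, I. The main representation theorem}, J. Algebra \textbf{277} (2004),
825--860; arXiv:math/0501341.

\bibitem{SW2}
M. Semenova and F. Wehrung, \emph{Sublattices of lattices of order-convex
sets, II. Posets of finite length}, Internat. J. Algebra Comput. \textbf{13}
(2003), 543--564; arXiv:math/0501340.

\bibitem{SW3}
M. Semenova and F. Wehrung, \emph{Sublattices of lattices of order-convex
sets, III. The case of totally ordered sets}, Internat. J. Algebra Comput.
\textbf{14} (2004), 357--387; arXiv:math/0501339.

\end{thebibliography}

\end{document}
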